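\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The almost sure Seneta--Heyde norming for branching random walks:\\
a trimmed strong law and an exact series test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the critical additive martingale of a branching random walk. Under
optimal assumptions, $\sqrt n\,W_n$ is known to converge in probability but not almost
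surely. Under the same assumptions, we prove that it converges almost surely along
$(n_i)$ if and only if $\sum_i\sqrt{n_i-n_{i-1}}/n_i<\infty$, and that it converges
almost surely along all integers once a single family of particles is removed. The
criterion is a case of a series test which describes all upper functions, monotone or
not, for spines attracted to a stable law. If the limiting stable process has negative
jumps, the test shows that the Seneta--Heyde norming holds almost surely, with no
removal and no subsequence.
\end{abstract}

\section{Introduction}

Seneta \cite{Seneta} and Heyde \cite{Heyde} showed that a supercritical Galton--Watson
process with finite mean, divided by suitable constants, converges almost surely to a
non-degenerate limit. For the additive martingale $W_n$ of a branching random walk, the
analogous theorems assert convergence in probability. Away from the critical parameter,
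this goes back to Biggins and Kyprianou \cite{BK97}. At the critical parameter, after work
of Hu and Shi \cite{HS}, A\"id\'ekon and Shi \cite{AS14} proved that $\sqrt n\,W_n$
converges in probability to a multiple of the limit of the derivative martingale. Boutaud
and Maillard \cite{BM19} gave a simpler proof under the same optimal assumptions.
Extensions to spines attracted to a stable law are due to He, Liu and Zhang \cite{HLZ}
and to Boutaud and Maillard \cite{BM20}.

Almost sure convergence fails: $\limsup\sqrt n\,W_n=\infty$ on survival \cite{AS14}, and
the same happens for spectrally positive stable spines \cite{HLZ}. The work closest to
ours is that of Hu \cite{Hu}. He proved that, for $f$ increasing to infinity,
$\limsup\sqrt n\,W_n/f(n)$ is zero or infinite according as $\int^\infty dt/(tf(t))$
converges or diverges, and he identified the lower limit under stronger moment conditions.
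Liu and Zhang \cite{LZ} obtained integral tests in the setting of \cite{HLZ}.

These tests measure the size of the exceptional values of $W_n$. They do not tell us at
which times, or for which part of the population, the norming holds almost surely. We
answer both questions here. The new ingredients are:
\begin{itemize}
\item a maximal inequality for $(t_nW_n)$ with arbitrary weights $t_n$, obtained by killing
particles at a barrier adapted to the weights;
\item a proof that two distinct families are eventually never exceptional at the same
time.
\end{itemize}
From \cite{BM19} we take the conditioning on an early generation, the use of truncated
first moments and a formula for the potential kernel. Doob's inequality was applied to
$W_n$ in \cite{Hu}. Our barrier is built with the Marcinkiewicz integral of harmonic
analysis \cite[Chapter~I]{Stein}. The divergence half of the test adapts the second moment
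method of \cite{AS14,Hu}, combined with the cyclic shift argument used in \cite{ABR}.
Restoring a strong law by deleting the largest term is a classical idea, see
\cite{Mori,DV}.

\subsection*{Definitions and results}

At each step, every particle is replaced by a finite or countable set of children, whose
displacements form an independent copy of a fixed point process on $\mathbb R$. A particle
$u$ has generation $|u|$ and position $X_u$, and $u\le v$ means that $u$ is $v$ or one of
its ancestors. The first $n$ generations generate the $\sigma$-field $\FF_n$. Under
$\PP_x$ the initial particle is at $x$, and $\PP=\PP_0$. We always assume that survival has
positive probability and that
\begin{equation}\label{eq:crit}
\EE\Big[\sum_{|u|=1}e^{-X_u}\Big]=1.
\end{equation}
The additive martingale, the contribution of the \emph{family} of $u$, and the largest
such contribution are
\[
W_n=\sum_{|v|=n}e^{-X_v},\qquad W_n^{(u)}=\sum_{|v|=n,\ v\ge u}e^{-X_v},\qquad
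W_n^{\max}=\max_{|u|=\lfloor\sqrt n\rfloor}W_n^{(u)},
\]
with $\max\emptyset=0$. The setting of \cite{AS14,BM19} is
\begin{equation}\label{eq:fv}
\EE\Big[\sum_{|u|=1}X_ue^{-X_u}\Big]=0,\qquad
\sigma^2=\EE\Big[\sum_{|u|=1}X_u^2e^{-X_u}\Big]\in(0,\infty),\qquad
\EE[W_1\log_+^2W_1]<\infty .
\end{equation}
Those papers impose one more moment condition, which follows from \eqref{eq:fv}; see the
end of Section~\ref{sec:main}. The derivative martingale $\sum_{|u|=n}X_ue^{-X_u}$
converges almost surely to a limit $D_\infty$ \cite{BK04}, which is positive on survival
\cite{Aidekon}. It vanishes if the last condition in \eqref{eq:fv} fails \cite{Chen}.

\begin{theorem}\label{th:fv}
Assume \eqref{eq:crit} and \eqref{eq:fv}, and put $D=\sqrt{2/(\pi\sigma^2)}\,D_\infty$.
\begin{enumerate}
\item[(i)] $\sqrt n\,(W_n-W_n^{\max})\to D$ almost surely.
\item[(ii)] Let $0=n_0<n_1<n_2<\cdots$ be integers. If
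\[
\sum_{i\ge1}\frac{\sqrt{n_i-n_{i-1}}}{n_i}<\infty,
\]
then $\sqrt{n_i}\,W_{n_i}\to D$ almost surely. Otherwise
$\limsup_i\sqrt{n_i}\,W_{n_i}=\infty$ almost surely on survival.
\end{enumerate}
\end{theorem}

Every sequence has a subsequence for which the series converges, so (ii) contains the main
theorem of \cite{AS14,BM19}. For $n_i=\lfloor i\log^bi\rfloor$ with $b>0$, almost sure
convergence holds exactly when $b>2$.

Theorem~\ref{th:fv} is a case of a more general result. Let $(S_n)$ be, under $\PP^*$, the
random walk started at $0$ with step law
$\EE^*[F(S_1)]=\EE[\sum_{|u|=1}e^{-X_u}F(X_u)]$. We assume that for some $a_n>0$,
\begin{equation}\label{eq:stable}
S_n/a_n\text{ converges in law to an $\alpha$-stable law charging both $(-\infty,0)$ and
$(0,\infty)$.}
\end{equation}
Here $\alpha\in(0,2]$, and we may take $1=a_0\le a_1\le\cdots$. Let $\bar\rho=1-\rho$ be
the limiting mass of $(-\infty,0)$. Let $R$ and $\hat R$ be the renewal functions of the
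strictly descending and strictly ascending ladder heights, with $R(0)=\hat R(0)=1$ and
$R=\hat R=0$ on $(-\infty,0)$. Put
\[
p_n=\PP^*\Big(\min_{j\le n}S_j\ge0\Big),\qquad q_n=\frac1{(n+1)a_n},\qquad
Z_n=\sum_{|u|=n}R(X_u)e^{-X_u}.
\]
With $Y=\sum_{|u|=1}R(X_u^+)e^{-X_u}$ and $L=\log_+Y$, our moment condition is
\begin{equation}\label{eq:mom}
\EE\big[(W_1R(L)+Y)\hat R(L)\big]<\infty .
\end{equation}
When $R(x)$ and $\hat R(x)$ are of order $x^{\alpha\bar\rho}$ and $x^{\alpha\rho}$, it
follows from the moment condition of \cite{BM20}, by a lemma in that paper.

\begin{theorem}\label{th:main}
Assume \eqref{eq:crit}, \eqref{eq:stable} and \eqref{eq:mom}. Then $Z_n$ converges almost
surely to a finite limit $Z$, which is positive on survival, and the following holds.
\begin{enumerate}
\item[(i)] $(W_n-W_n^{\max})/p_n\to Z$ almost surely, and $W_n/p_n\to Z$ in probability.
\item[(ii)] Let $f:\mathbb N\to[1,\infty]$ be any function and, with $1/\infty=0$, put
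\[
\beta_m(f)=\sup_{n\ge m}\frac{p_{n-m}}{p_nf(n)} .
\]
If $\sum_mq_m\beta_m(f)<\infty$, then $(W_n/p_n-Z)/f(n)\to0$ almost surely. Otherwise
$\limsup_nW_n/(p_nf(n))=\infty$ almost surely on survival.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $W_{n_i}/p_{n_i}\to Z$ almost surely if and only if
\begin{equation}\label{eq:test}
\sum_{i\ge1}\frac{d_i\,p_{d_i}}{n_i\,a_{n_i}\,p_{n_i}}<\infty,\qquad d_i=n_i-n_{i-1}.
\end{equation}
In particular, $W_n/p_n\to Z$ almost surely if and only if $\sum_n1/(na_np_n)<\infty$.
This holds whenever $\alpha\bar\rho<1$, that is, whenever the limiting stable process has
negative jumps.
\end{corollary}

For such spines, the convergence in probability proved in \cite{BM20} thus holds almost
surely. For non-decreasing $f$ one has $\beta_m(f)=1/(p_mf(m))$, and under \eqref{eq:fv} we
recover Hu's series $\sum1/(mf(m))$. The example $n_i=\lfloor i\log^2i\rfloor$ shows that
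this series gives the wrong answer without monotonicity.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:main} states three
propositions and derives the results above from them. The propositions are proved in
Sections~\ref{sec:max}, \ref{sec:mean} and \ref{sec:hit}, and the barrier is constructed in
Section~\ref{sec:barrier}. Appendices~\ref{app:rw} and \ref{app:mom} contain the proofs of
the random walk and moment estimates.

\section{The spine and its renewal functions}\label{sec:prelim}

From now on we assume \eqref{eq:crit}, \eqref{eq:stable} and \eqref{eq:mom}. The constants
$c,C\in(0,\infty)$ depend only on the reproduction law and on $(a_n)$, and may change from
line to line. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{The spinal decomposition}

We use the measure $\PP_x^*$ of Lyons \cite{Lyons}, see also \cite[Section~2.1]{BM19}. It
carries a distinguished ray $(\xi_n)$. The children of $\xi_{n-1}$ follow the reproduction
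law biased by $W_1$, and $\xi_n$ is chosen among them with probability proportional to
$e^{-X_v}$. All other particles reproduce as usual. The process $S_n=X_{\xi_n}$ is the
random walk above, started at $x$. For non-negative $\FF_n$-measurable $H(u)$, the
many-to-one formula reads
\[
\EE_x\Big[\sum_{|u|=n}e^{-X_u}H(u)\Big]=e^{-x}\,\EE_x^*[H(\xi_n)].
\]

\subsection{Random walk estimates}

Let $\hat p_n=\PP^*(\max_{j\le n}S_j\le0)$ and $s_n=\sum_{j<n}p_j$. We use the following
classical facts, see \cite[Sections~8.3, 8.4 and 8.9]{BGT} and \cite[Chapter~XII]{Feller}.
The walk oscillates and $\max_{j\le n}|S_j|/a_n$ is tight. The sequences $a_n,p_n,\hat p_n$
are regularly varying with indices $1/\alpha,-\bar\rho,-\rho$. The Sparre Andersen
identities and Karamata's theorems give
\[
(n+1)p_n\hat p_n\asymp1,\qquad s_n\asymp np_n,\qquad \sum_{j\ge n}q_j\asymp\frac1{a_n},
\qquad\sum_{j\le n}q_jq_{n-j}\le Cq_n .
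\]
The Markov property gives $p_{n+j}\ge p_np_j$. By the local limit theorems of Gnedenko and
Stone, there is $K\ge1$ such that
\begin{align}
\PP^*(S_n\in[r,r+\ell])&\le C\ell/a_n&&(n\ge0,\ r\in\mathbb R,\ \ell\ge1),\label{eq:llt1}\\
\PP^*(S_n\in[r,r+K])&\ge c/a_n&&(n\text{ large},\ 0\le r\le\log(n+1)).\label{eq:llt2}
\end{align}

The functions $R,\hat R$ tend to infinity and are subadditive on $[0,\infty)$. Hence
$R(x+y)\le C(1+y)R(x)$ for $x,y\ge0$, and $R(x+y)\sim R(x)$ as $x\to\infty$ for fixed $y$.
Put
\[
\varphi(j)=2\log(1+j),\qquad\tau=\min\{j:S_j<0\},\qquad
\tau_\varphi=\min\{j:S_j<-\varphi(j)\}.
\]
We recall two facts from \cite[Appendix~A]{BM19}. First, $R$ is harmonic for the walk
killed at $\tau$. Second, if $\mu,\hat\mu$ are the renewal measures of $R,\hat R$, then
$\sum_n\EE_x^*[F(S_n);\tau>n]$ is a constant multiple of
$\int_{[0,x]}\mu(dw)\int\hat\mu(dz)F(x-w+z)$. An interval of length $\ell$ has
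$\mu$-measure at most $R(\ell)$, so for $x,y,\ell\ge0$,
\begin{equation}\label{eq:green}
\sum_{n\ge0}\PP_x^*(\tau>n,\ S_n\in[y-\ell,y])\le C\hat R(y)\min\{R(x),R(\ell)\}.
\end{equation}

The next two lemmas are variants of known estimates, see \cite{PP,AS14,HLZ,Hu}. They are
proved in Appendix~\ref{app:rw}.

\begin{lemma}\label{lem:rw}
Let $x\ge0$ and $n\ge0$. The following statements hold, as do their analogues for $-S$.
\begin{enumerate}
\item[(a)] $\PP_x^*(\tau>n)\le\PP_x^*(\tau_\varphi>n)\le CR(x)p_n$.
\item[(b)] $\EE_x^*[\tau\wedge n]\le R(x)s_n$ and
$\PP_x^*(\tau>n)\ge R(x)p_n/(1+R(x)p_n)$. Moreover, $\PP_x^*(\tau>n)\sim R(x)p_n$ uniformly
as $R(x)p_n\to0$.
\item[(c)] $R(a_n)\asymp1/p_n$. In particular $a_np_n\ge c$.
\item[(d)] $\EE_x^*[R(S_\varsigma+\varphi(\varsigma));\varsigma<\tau_\varphi]\le CR(x)$ for
every bounded stopping time $\varsigma$.
\item[(e)] $\sum_{j\ge0}\min\{p_j,\hat R(y)yq_j\}\le C\hat R(y)$ for $y\ge1$.
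\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ballot}
Let $x,y\ge0$, $n\ge0$, and let $I$ be an interval of length $\ell\ge1$. Then
\[
\PP_x^*\big(\tau_\varphi>n/3,\ S_n\in I,\ S_{n-j}\ge S_n-y-\varphi(j)\ \ \forall j\le n/3\big)
\le CR(x)\hat R(y)\,\frac{\min\{1,\ell/a_n\}}{n+1}.
\]
\end{lemma}

\subsection{One reproduction event}

For $y\in\mathbb R$ define
\[
\psi(y)=R(y^+)e^{-y},\qquad V(y)=\sum_{|v|=1}\psi(y+X_v),\qquad
g(y)=e^y\,\EE[V(y)^2\wedge1],
\]
and let $g_i=\sup_{[i,i+1]}g$. The following lemma is proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
We have $V(y)\le2\psi(y)Y$, and $V(y)>1$ implies $y\le2L+C$. Furthermore,
$\sum_{i\in\mathbb Z}\hat R(i^+)g_i<\infty$.
\end{lemma}

Under $\PP_x^*$, let $Y_j$ be the value of $Y$ computed from the displacements of the
children of $\xi_{j-1}$. Put $\Lambda_j=4\log_+Y_j+C_0$, where $C_0\ge1$ is a large constant,
and $\Lambda_j'=\Lambda_j+(S_j-S_{j-1})^+$. The pairs $(Y_j,S_j-S_{j-1})$ are i.i.d. By
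subadditivity, \eqref{eq:mom} gives
\begin{equation}\label{eq:momspine}
\EE^*[\hat R(\Lambda_1)R(\Lambda_1')]<\infty .
\end{equation}

\subsection{The limit $Z$}

\begin{lemma}\label{lem:Z}
Almost surely, $W_n\to0$, $\min_{|u|=n}X_u\to\infty$, and $Z_n$ has a finite limit $Z$.
Put $\eta=\bar\rho/2$ and $r_j=2\cdot3^j/s_{3^j}$. Then, almost surely as $j\to\infty$,
\[
2^{\eta j}W_{2^j}\to0,\qquad\sum_{|u|=2^j}R(X_u)e^{-X_u}\one_{R(X_u)>r_j}\to0 .
\]
\end{lemma}

\begin{proof}
The event $E_a=\{\inf_uX_u\ge-a\}$ has probability at least $1-e^{-a}$, by Doob's
inequality for $(W_n)$. It therefore suffices to work on $E_a$. The many-to-one formula
gives $\EE[W_n;E_a]\le CR(a)p_n$. The claims on $W_n$ follow, and so does the claim on the
minimum. The process
\[
\sum_{|u|=n}R(X_u+a)e^{-X_u}\one_{\min_{v\le u}X_v\ge-a}
\]
is a non-negative martingale. On $E_a$ it differs from $Z_n$ by at most $R(a)W_n$, so $Z_n$
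converges.

Let $k=2^j$ and $n=3^j$. By Lemma~\ref{lem:rw}(b),
$\EE_z^*[\tau\wedge n]\le s_n\min\{R(z),r_j/2\}$ for $z\ge0$. The Markov property at time
$k$ yields
\[
s_n\EE_a^*[\min\{R(S_k),r_j/2\};\tau>k]\ge\sum_{i=k}^{n-1}\PP_a^*(\tau>i)
\ge\frac{(s_n-s_k)R(a)}{1+R(a)p_k}.
\]
Now $\EE_a^*[R(S_k);\tau>k]=R(a)$ and $z\one_{z>r}\le2(z-\min\{z,r/2\})$. Hence
\[
\EE_a^*[R(S_k);\tau>k,\ R(S_k)>r_j]\le2R(a)\big(s_k/s_n+R(a)p_k\big).
\]
The right-hand side is summable in $j$. The left-hand side bounds the expectation on $E_a$
of the last sum in the statement.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The proof rests on three propositions. The first one is the maximal inequality.

\begin{proposition}\label{prop:max}
Let $N\ge1$ and $t_0,\dots,t_N\in[0,1/p_N]$, with $t_n=0$ for $n<N/32$. Put
\[
\beta_m=\max_{m\le n\le N}t_np_{n-m},\qquad\kappa(t)=q_N\Big(N+\sum_{m=0}^N\beta_m\Big).
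\]
Then for all $x\in\mathbb R$ and $\delta\in(0,1]$,
\[
\PP_x\Big(\max_{n\le N}t_nW_n>\delta\Big)\le C\delta^{-1}e^{-x}\big(1+R(x)\kappa(t)\big).
\]
\end{proposition}

If only one weight is non-zero, then $\kappa(t)\le q_N(N+s_{N+1}/p_N)\le C/a_N$. The second
proposition evaluates a truncated first moment.

\begin{proposition}\label{prop:mean}
Fix $\delta\in(0,1]$. For $x\ge0$ we have $\EE_x[(W_n/p_n)\wedge\delta]\le CR(x)e^{-x}$.
Moreover,
\[
\EE_x[(W_n/p_n)\wedge\delta]\sim R(x)e^{-x}\qquad
\text{uniformly as $x\to\infty$ and $R(x)p_n\to0$.}
\]
\end{proposition}

The third one produces the low particles which cause divergence.

\begin{proposition}\label{prop:hit}
There are $c>0$ and $m_0\ge1$ with the following property. Let $J$ be a finite set of
integers larger than $m_0$, and let $\beta_m\in[1,m+1]$, $m\in J$, satisfy
$1\le\sum_{m\in J}q_m\beta_m\le2$. Then
\[
\PP\Big(\exists m\in J:\ \min_{|u|=m}X_u\le\log\beta_m+K\Big)\ge c .
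\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We split the population into independent families. Steps 1 and 2 show that the sum of
their truncated contributions converges. Step 3 shows that the truncation affects at most
one family at a time. The theorem is deduced in Steps 4 to 6.

For $j\ge3$, let $k=2^j$, $N=4^{j+1}$ and $I_j=\{4^{j-1},\dots,4^{j+1}\}$. For $n\in I_j$ we
have $n-k\in[N/32,N]$, and $p_{n-k}/p_n\to1$ uniformly as $j\to\infty$. For $|u|=k$ put
\[
T_u(n)=W_n^{(u)}/p_{n-k}.
\]
Given $\FF_k$, the processes $T_u$ are independent. Sums and maxima over $u$ refer to
generation $k$. Fix $\delta\in(0,1]$. By Proposition~\ref{prop:max},
\begin{equation}\label{eq:one}
\sum_u\PP(T_u(n)>s\mid\FF_k)\le\frac{Cv_j}s\quad(0<s\le1,\ n\in I_j),
\qquad\text{where } v_j=W_k+\frac{Z_k}{a_N}.
\end{equation}
By Lemmas~\ref{lem:Z} and \ref{lem:rw}(c), almost surely $v_j\le2^{-\eta j}$ for large $j$.

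We shall use the following form of the Borel--Cantelli lemma: if
$\sum_j\PP(A_j\mid\FF_{2^j})<\infty$ almost surely, then almost surely finitely many $A_j$
occur. This holds for arbitrary events $A_j$, as one sees by stopping the series before it
exceeds a given level.

\smallskip\noindent\emph{Step 1: conditional means.}
Let $\mu_n=\sum_u\EE[T_u(n)\wedge\delta\mid\FF_k]$. Since $r_j\asymp1/p_{3^j}$, we have
$r_jp_{n-k}\to0$ uniformly in $n\in I_j$. Apply the asymptotic part of
Proposition~\ref{prop:mean} to the particles with $R(X_u)\le r_j$, and its upper bound to
the others. By Lemma~\ref{lem:Z}, $\max_{n\in I_j}|\mu_n-Z|\to0$ almost surely.

\smallskip\noindent\emph{Step 2: concentration.}
Integrating \eqref{eq:one} gives $\sum_u\EE[(T_u(n)\wedge\delta)^2\mid\FF_k]\le C\delta v_j$.
Since $e^z-1-z\le(z/h)^2e^h$ for $|z|\le h$, we get for $\lambda>0$
\[
\EE\Big[\exp\Big(\pm\lambda\Big(\sum_uT_u(n)\wedge\delta-\mu_n\Big)\Big)\,\Big|\,\FF_k\Big]
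\le\exp\big(C\delta^{-1}v_je^{\lambda\delta}\big).
\]
Choose $e^{\lambda\delta}=2^{\eta j}$. On $\{v_j\le2^{-\eta j}\}$, the conditional
probability of a deviation larger than $3\delta/\eta$ is at most $2e^{C/\delta}8^{-j}$. We
sum over the at most $4^{j+1}$ values of $n$ and then over $j$. With Step 1, this gives
\begin{equation}\label{eq:conc}
\limsup_{j\to\infty}\max_{n\in I_j}\Big|\sum_uT_u(n)\wedge\delta-Z\Big|\le3\delta/\eta
\qquad\text{a.s.}
\end{equation}

\smallskip\noindent\emph{Step 3: at most one exceptional family.}
Call a subset of $I_j$ \emph{thin} if it has at most $N2^{-\eta j/2}$ elements. Let
$B=\{n\in I_j:\max_uT_u(n)>\delta\}$. By \eqref{eq:one} and Markov's inequality, almost
surely $B$ is thin for large $j$.

Let $B'$ be a deterministic thin set. Take $t_{n-k}=\one_{B'}(n)/p_N$ and
$\ell=\lceil2^{\eta j/4}\rceil$. Then $\beta_m\le p_\ell/p_N$, except for at most $\ell|B'|$
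values of $m$, where $\beta_m\le1/p_N$. As $a_Np_N\ge c$, it follows that
\[
\kappa(t)\le\eps_j:=C\big(1/a_N+2^{-\eta j/4}+p_\ell\big),\qquad\sum_j\eps_j<\infty .
\]
Given $\FF_k$, the set $B_u=\{n\in I_j:T_{u'}(n)>\delta\text{ for some }u'\ne u\}$ is
independent of $T_u$. It is contained in $B$. Conditioning on $B_u$ and applying
Proposition~\ref{prop:max}, we get
\[
\sum_u\PP\Big(B_u\text{ is thin},\ \max_{n\in B_u}T_u(n)>\delta\,\Big|\,\FF_k\Big)
\le C\delta^{-1}(W_k+Z_k\eps_j),
\]
which is almost surely summable in $j$. Hence, almost surely for large $j$ and all
$n\in I_j$, at most one $u$ satisfies $T_u(n)>\delta$. In that case
$\sum_uT_u(n)-\max_uT_u(n)$ is within $\delta$ of $\sum_uT_u(n)\wedge\delta$. Letting
$\delta\to0$ in \eqref{eq:conc}, we obtain
\begin{equation}\label{eq:trim}
\max_{n\in I_j}\Big|\sum_uT_u(n)-\max_uT_u(n)-Z\Big|\to0\qquad\text{a.s.}
\end{equation}

\smallskip\noindent\emph{Step 4: proof of (i) and positivity of $Z$.}
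If $4^j\le n<4^{j+1}$, then $n\in I_j\cap I_{j+1}$ and
$2^j\le\lfloor\sqrt n\rfloor\le2^{j+1}$. The quantity $\max_{|u|=i}W_n^{(u)}$ is
non-increasing in $i$. So \eqref{eq:trim}, applied to $j$ and $j+1$, gives the almost sure
statement in (i). By \eqref{eq:one}, $\max_uT_u(n)\to0$ in probability. Hence
$W_n/p_n\to Z$ in probability.

It follows that $\EE[(e^{-x}Z)\wedge1]=\lim_n\EE_x[(W_n/p_n)\wedge1]$, which is positive
for large $x$ by Proposition~\ref{prop:mean}. Thus $\PP(Z>0)>0$. For each particle $u$ we
have $Z\ge e^{-X_u}Z'$, where $Z'$ is the copy of $Z$ built on the subtree of $u$. So
$\PP(Z>0\mid\FF_i)\ge\PP(Z>0)$ whenever generation $i$ is non-empty. By L\'evy's zero--one
law, $Z>0$ almost surely on survival. Since also $\EE[W_n]=1$ for each $n$, there is $c_0>0$
such that
\begin{equation}\label{eq:c0}
\PP(W_n\ge c_0p_n)\ge c_0\qquad\text{for all }n\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 5: the convergent case of (ii).}
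Take $t_{n-k}=1/(p_{n-k}f(n))$ for $n\in I_j$, and all other weights zero. Then
$\beta_m\le C$ for $m\le N/64$. Also, $\beta_m\le\beta_{m+k}(f)$ for $m+k\le N$, and
$\beta_m=0$ for larger $m$. Hence
\[
\kappa(t)\le\eps_j':=\frac C{a_N}+\sum_{N/64<m\le N}q_m\beta_m(f),\qquad
\sum_j\eps'_j<\infty .
\]
By Proposition~\ref{prop:max}, the conditional probability given $\FF_k$ that
$T_u(n)>\delta f(n)$ for some $u$ and some $n\in I_j$ is at most
$C\delta^{-1}(W_k+Z_k\eps'_j)$. This is almost surely summable. So
$\max_{n\in I_j}\max_uT_u(n)/f(n)\to0$ almost surely. Since $f\ge1$, the claim follows from
\eqref{eq:trim}.

\smallskip\noindent\emph{Step 6: the divergent case of (ii).}
Fix $\eps\in(0,1)$ and $M\ge m_0$, and put $\beta_m=\eps\beta_m(f)$. From
$p_n\ge p_{n-m}p_m$ we get $\beta_m\le1/p_m$. Thus $\beta_m\le m+1$ for large $m$, and
$q_m\beta_m\le C/m$. The terms with $\beta_m<1$ have a finite sum. We can therefore choose
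$J\subset(M,\infty)$ as in Proposition~\ref{prop:hit}. For $m\in J$, choose $n(m)\ge m$
attaining at least half of the supremum which defines $\beta_m(f)$.

With probability at least $c$, there is a first $m\in J$ at which some particle lies at or
below $\log\beta_m+K$. Apply \eqref{eq:c0} to the subtree of such a particle. With
conditional probability at least $c_0$ we have, for $n=n(m)$,
\[
\frac{W_n}{p_nf(n)}\ge\frac{e^{-K}c_0\,p_{n-m}}{\beta_m\,p_nf(n)}\ge\frac{c_0e^{-K}}{2\eps}.
\]
Let $M\to\infty$ and then $\eps\to0$. The event $E=\{\limsup W_n/(p_nf(n))=\infty\}$ thus
has probability at least $cc_0$, a constant which does not depend on $f$.

For fixed $i$ we have $\beta_m(f(\cdot+i))\ge p_i\beta_{m+i}(f)$, so the series also
diverges for $f(\cdot+i)$. Applying the bound just proved to the subtree of a particle of
generation $i$ gives $\PP(E\mid\FF_i)\ge cc_0$ whenever this generation is non-empty.
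L\'evy's zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $f=1$ on $\{n_i:i\ge1\}$ and $f=\infty$ elsewhere. We have $1\le p_{n-m}/p_n\le C$ for
$n\ge2m$, and $p_n\asymp p_m$ for $m\le n\le2m$. Hence
$\beta_m(f)\asymp p_{n_i-m}/p_{n_i}$ for $n_{i-1}<m\le n_i$. The terms with $m\le n_i/2$
contribute at most $C\sum q_m<\infty$ in total, and for the others $q_m\asymp q_{n_i}$.
Since $q$ is non-increasing, $\sum q_m\beta_m(f)$ converges if and only if
$\sum_iq_{n_i}s_{d_i}/p_{n_i}$ does. This is \eqref{eq:test}. Finally, $1/(na_np_n)$ is
regularly varying with index $\bar\rho-1/\alpha-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fv}]
Under \eqref{eq:fv}, condition \eqref{eq:stable} holds with $a_n=\sqrt{n+1}$. By
\cite[Section~2.2]{BM19}, there is $\theta>0$ with $p_n\sim\theta/\sqrt n$ and
$\theta R(x)/x\to\sqrt{2/(\pi\sigma^2)}$. Hence $\theta Z=D$, and \eqref{eq:test} becomes
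the series in Theorem~\ref{th:fv}.

It remains to check \eqref{eq:mom}. Both renewal functions are at most $C(1+x)$. By the
Cauchy--Schwarz inequality, $Y^2\le CW_1\sum_{|u|=1}(1+X_u^2)e^{-X_u}$, so
$\EE[Y^2/W_1]<\infty$, where $0/0=0$. As $L\le\log_+W_1+Y/W_1$, we get
$\EE[W_1L^2]<\infty$. Finally, $2YL\le Y^2/W_1+W_1L^2$. This proves \eqref{eq:mom}. It also
shows that $\EE[Y\log_+Y]<\infty$, which contains the additional moment condition of
\cite{AS14,BM19}.
\end{proof}

\section{Proof of Proposition~\ref{prop:max}}\label{sec:max}

A particle at position $\log\beta_m$ in generation $m$ can, on its own, make some $t_nW_n$
of order one. We kill particles at a regularized version of this curve. It is provided by
the next lemma, whose proof is postponed to Section~\ref{sec:barrier}.

\begin{lemma}\label{lem:barrier}
In the setting of Proposition~\ref{prop:max}, there are $b_0,\dots,b_N\in[0,\log(2/p_N)]$
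such that:
\begin{enumerate}
\item[(a)] $|b_m-b_{m'}|\le\varphi(|m-m'|)$ for all $m,m'$, and $b_m\le C$ for $m\le N/128$;
\item[(b)] $q_N\sum_me^{b_m}\le C\kappa(t)$;
\item[(c)] for $z\ge b_m$ and every stopping time $\varsigma\le N-m$,
\begin{equation}\label{eq:snell}
\EE_z^*[t_{m+\varsigma};\ S_j\ge b_{m+j}\ \forall j\le\varsigma]\le Ce^{b_m}R(z-b_m).
\end{equation}
\end{enumerate}
\end{lemma}

Let $x\ge b_0$. For $1\le m\le N$ and $|u|=m-1$, put $V_u=\sum_v\psi(X_v-b_m)$, where $v$
runs over the children of $u$. Call $u$ \emph{heavy} if $V_u>1$. Call a particle
\emph{retained} if none of its strict ancestors is heavy. Since $\psi>1$ on $(-\infty,0)$,
each retained particle $v$ satisfies $X_v\ge b_{|v|}$. Let $\widetilde W_n$ be the part of
$W_n$ carried by retained particles, and put
\[
\Sigma=\EE_x\Big[\sum_{|u|<N,\ u\text{ retained}}V_u^2\wedge1\Big].
\]

\begin{lemma}\label{lem:Sigma}
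We have $\Sigma\le Ce^{-x}(1+R(x)\kappa(t))$. There is a martingale $(M_n)_{n\le N}$ with
$M_0=0$ and $\EE_x[M_N^2]\le C\Sigma$ such that $t_n\widetilde W_n\le C\psi(x)+M_n$ for all
$n\le N$.
\end{lemma}

\begin{proof}
By the many-to-one formula,
\[
\Sigma\le e^{-x}\sum_{m=1}^Ne^{b_m}\sum_{i\in\mathbb Z}g_i\,P_{m,i},\qquad
P_{m,i}=\PP_x^*\big(S_j\ge b_j\ \forall j<m,\ S_{m-1}-b_m\in[i,i+1]\big).
\]
For $m\le N/128$ we have $0\le b_m\le C$, so \eqref{eq:green} gives
$\sum_{m\le N/128}e^{b_m}P_{m,i}\le C\hat R(i^+)$. Let $m>N/128$. On the event defining
$P_{m,i}$, the walk stays non-negative and
\[
S_{m-1-j}\ge b_m-\varphi(j+1)\ge S_{m-1}-(i^++3)-\varphi(j)\qquad(j<m).
\]
Lemma~\ref{lem:ballot} gives $P_{m,i}\le CR(x)\hat R(i^+)q_N$. The bound on $\Sigma$ now
follows from Lemmas~\ref{lem:mom} and \ref{lem:barrier}(b).

Let $h_m(z)$ be $e^{-z}$ times the supremum over $\varsigma$ of the left-hand side of
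\eqref{eq:snell}. It vanishes for $z<b_m$. For $z\ge b_m$, the dynamic programming equation
of optimal stopping and the many-to-one formula give
\[
t_me^{-z}\le h_m(z)\le C\psi(z-b_m),\qquad
\EE_z\Big[\sum_{|v|=1}h_{m+1}(X_v)\Big]\le h_m(z)\quad(m<N).
\]
Hence $U_m=\sum_{|v|=m,\ v\text{ retained}}h_m(X_v)$ is a supermartingale, with
$U_m\ge t_m\widetilde W_m$ and $U_0\le C\psi(x)$. Put
$M_n=\sum_{m=1}^n(U_m-\EE_x[U_m\mid\FF_{m-1}])$, so that $U_n\le U_0+M_n$.

Given $\FF_{m-1}$, the variable $U_m$ is a sum of independent terms, one for each retained
$u$ of generation $m-1$. The term of $u$ lies between $0$ and $CV_u\one_{V_u\le1}$. Adding
the conditional variances gives $\EE_x[M_N^2]\le C\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Replacing $x$ by $x+\log\delta$, we may assume that $\delta=1$. The bound is trivial for
$x$ below any fixed constant. So we may assume that $x\ge b_0$ and that the term $C\psi(x)$
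in Lemma~\ref{lem:Sigma} is at most $1/2$. The probability that some retained particle is
heavy is at most $\Sigma$. Outside this event, $\widetilde W_n=W_n$ for all $n\le N$. By
Kolmogorov's inequality,
\[
\PP_x\Big(\max_nt_nW_n>1\Big)\le\Sigma+\PP_x\Big(\max_nM_n>\tfrac12\Big)\le C\Sigma.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:barrier}}\label{sec:barrier}

\noindent\emph{Construction.}
For $i\ge0$, split $\Omega_i=\{0\le m\le N:\beta_m>2^i\}$ into maximal intervals of
integers. For such an interval $Q$, with $\ell$ elements, put $d=\min Q-m$ and
\[
w_Q(m)=\begin{cases}0&\text{if }m>\max Q,\\ 1&\text{if }m\le\max Q\text{ and }d\le\ell,\\
q_d/q_\ell&\text{if }d>\ell.\end{cases}
\]
Then $\sum_mw_Q(m)\le2\ell+q_\ell^{-1}\sum_{d>\ell}q_d\le C\ell$. Let $\Phi_i$ be the sum of
the $w_Q$ over the maximal intervals of $\Omega_i$, so that $\sum_m\Phi_i(m)\le C|\Omega_i|$.
Define $\gamma_m=1$ for $m\le N/64$, and
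\[
\gamma_m=\min\{2^i:\ i\ge0,\ \Phi_i(m)<1\}\quad(m>N/64),\qquad
b_m=\max_{0\le j\le N}\big(\log\gamma_j-\varphi(|j-m|)\big).
\]

\smallskip\noindent\emph{Proof of (a) and (b).}
As $\beta_m\le1/p_N$, we have $1\le\gamma_m\le e^{b_m}\le2/p_N$. The first part of (a)
follows from the subadditivity of $\varphi$. The second part holds because $N^{-2}/p_N$ is
bounded. Next, $\gamma_m\le1+\sum_i2^i\Phi_i(m)$, and therefore
\[
\sum_me^{b_m}\le C\sum_m\gamma_m\le C\Big(N+\sum_i2^i|\Omega_i|\Big)
\le C\Big(N+\sum_m\beta_m\Big).
\]

\smallskip\noindent\emph{Proof of (c).}
If $m\le N/64$, then $t_{m+\varsigma}=0$ unless $\varsigma\ge N/64$. The left-hand side of
\eqref{eq:snell} is then at most
\[
\PP_z^*(\tau>\lfloor N/64\rfloor)/p_N\le CR(z)\le Ce^{b_m}R(z-b_m).
\]

Let $m>N/64$, $\gamma_m=2^i$ and $y=z-b_m$. By (a), it suffices to prove that
\begin{equation}\label{eq:goal}
\EE_y^*[t_{m+\varsigma};\ \varsigma<\tau_\varphi]\le C2^iR(y).
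\end{equation}
If $n\notin\Omega_i$, then $t_n\le\beta_n\le2^i$. Let $Q$ be a maximal interval of
$\Omega_i$ with $\max Q\ge m$, and let $\ell=\ell(Q)$ and $d$ be as above. Since
$\Phi_i(m)<1$, we have $d>\ell$. The point $\min Q-1$ is not in $\Omega_i$, so
$t_n\le2^i/p_\ell$ for all $n\in Q$. Define
\[
B_Q=\{\exists j<\tau_\varphi:\ m+j\in Q,\ S_j+\varphi(j)\le a_\ell\}.
\]
As $1/p_\ell\le CR(a_\ell)$, on $\{\varsigma<\tau_\varphi\}$ we have
\[
t_{m+\varsigma}\le C2^iR(S_\varsigma+\varphi(\varsigma))
+2^i\sum_Q\frac{\one_{B_Q}}{p_{\ell(Q)}}.
\]
In view of Lemma~\ref{lem:rw}(d) and $\Phi_i(m)<1$, \eqref{eq:goal} follows once we show
that
\begin{equation}\label{eq:BQ}
\PP_y^*(B_Q)\le CR(y)\,p_\ell\,q_d/q_\ell .
\end{equation}

Put $n=d+\ell\le2d$. On $B_Q$, let $j\in[d,n)$ be the first time with the stated property.
Note that $\varphi(n)-\varphi(1)\le\varphi(j)\le\varphi(n)$. By tightness and the strong
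Markov property, with conditional probability at least $1/2$ the walk stays within
$Ca_\ell$ of $S_j$ up to time $n$. In that case
\[
\tau_\varphi>d,\qquad\min_{r\le n}S_r\ge-\varphi(n)-Ca_\ell,\qquad
S_n\le-\varphi(n)+Ca_\ell .
\]
Lemma~\ref{lem:ballot} therefore gives $\PP_y^*(B_Q)\le CR(y)\hat R(a_\ell)a_\ell q_d$. By
Lemma~\ref{lem:rw}(c), $\hat R(a_\ell)\le C/\hat p_\ell\le C\ell p_\ell$. This proves
\eqref{eq:BQ} and the lemma.\qed

\section{Proof of Proposition~\ref{prop:mean}}\label{sec:mean}

We have $\EE_x[(W_n/p_n)\wedge\delta]=\delta\,\EE_{x+\log\delta}[(W_n/p_n)\wedge1]$ and
$R(x+\log\delta)\sim R(x)$. So it is enough to treat $\delta=1$. With probability at least
$1-e^{-x}$, no particle ever enters $(-\infty,0)$. Hence
\[
\EE_x[(W_n/p_n)\wedge1]\le e^{-x}+e^{-x}\PP_x^*(\tau>n)/p_n,
\]
and Lemma~\ref{lem:rw}(a) and (b) give both upper bounds.

For the lower bound, note that $R(x)p_n\to0$ forces $n\to\infty$. We use the construction
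of Section~\ref{sec:max} with $N=n$ and the single weight $t_n=1/p_n$. Put
$T=\widetilde W_n/p_n$. By Lemma~\ref{lem:Sigma},
\[
\EE_x[T^2]\le C\psi(x)^2+Ce^{-x}(1+R(x)/a_n)=o(R(x)e^{-x}).
\]
Moreover, $(W_n/p_n)\wedge1\ge T-T^2$ and
$\EE_x[T]=e^{-x}\PP_x^*(\xi_n\text{ is retained})/p_n$. By Lemma~\ref{lem:rw}(b), it remains
to prove that
\begin{equation}\label{eq:loss}
\PP_x^*(\tau>n,\ \xi_{m-1}\text{ is heavy for some }m\le n)=o(R(x)p_n).
\end{equation}

If $\xi_{m-1}$ is heavy, then $S_{m-1}\le b_m+2\log_+Y_m+C$ by Lemma~\ref{lem:mom}. Recall
that $b_m\le C$ for $m\le n/128$, and that $b_m\le\log n$ for all $m$ when $n$ is large. So,
for $C_0$ large enough, one of the following holds:
\[
\text{(A)}\ \ S_{m-1}\le\Lambda_m;\qquad\qquad
\text{(B)}\ \ m>n/128\text{ and }S_{m-1}\le2\log n .
\]
Put $G_j(y)=\PP_x^*(\tau>j,\ S_j\le y)$. By Lemma~\ref{lem:ballot}, for $y\ge1$,
\begin{equation}\label{eq:G}
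G_j(y)\le CR(x)\hat R(y)\min\{1,y/a_j\}/(j+1).
\end{equation}
By the Markov property and Lemma~\ref{lem:rw}(a), case (B) contributes at most
\[
C\sum_{n/128<m\le n}G_{m-1}(2\log n)R(2\log n)p_{n-m}\le CR(x)p_n(\log n)^3/a_n
\]
to \eqref{eq:loss}. In the same way, case (A) contributes at most
$C\sum_{m\le n}p_{n-m}\EE^*[G_{m-1}(\Lambda_1)R(\Lambda_1')]$. We use \eqref{eq:green} for
$m\le n/2$ and \eqref{eq:G} for $m>n/2$. This bounds the last sum by
\[
CR(x)p_n\,\EE^*\Big[\hat R(\Lambda_1)R(\Lambda_1')
\Big(1\wedge\frac{R(\Lambda_1)}{R(x)}+1\wedge\frac{\Lambda_1}{a_n}\Big)\Big].
\]
The expectation tends to $0$ by \eqref{eq:momspine} and dominated convergence. This proves
\eqref{eq:loss}.\qed

\section{Proof of Proposition~\ref{prop:hit}}\label{sec:hit}

For $m\in J$ and $j\le m$, put $b_{m,j}=(j/m)\log\beta_m$. Since $\beta_m\le m+1$ and the
logarithm is concave, $0\le b_{m,j}-b_{m,j-i}\le\log(1+i)$. Call a particle $u$ of
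generation $m\in J$ \emph{admissible} if $X_v\ge b_{m,|v|}$ for all $v\le u$ and
$X_u\le\log\beta_m+K$. Let $A_m$ be the event that $\xi_m$ is admissible.

Suppose that $S_m-\log\beta_m\in[0,K]$. Then the increments $S_j-S_{j-1}-m^{-1}\log\beta_m$
have a non-negative sum, so one of their $m$ cyclic shifts has non-negative partial sums.
By exchangeability and \eqref{eq:llt2}, for $m_0$ large enough,
\begin{equation}\label{eq:cyc}
\PP^*(A_m)\ge cq_m .
\end{equation}
Lemma~\ref{lem:ballot} gives two upper bounds.
\begin{enumerate}
\item[(U1)] Given $S_j=b_{m,j}+z$, the constraints of $A_m$ at times $j,\dots,m$ hold with
probability at most $CR(z)q_{m-j}$.
\item[(U2)] Let $I\subset(-\infty,y]$ be an interval of length $\ell\ge1$, with $y\ge0$.
The probability that $S_i\ge b_{m,i}$ for all $i<j$ and $S_{j-1}-b_{m,j}\in I$ is at most
$C\hat R(y)\ell q_{j-1}$.
\end{enumerate}

\smallskip\noindent\emph{Truncation.}
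Let $V_{m,j}=\sum_v\psi(X_v-b_{m,j})$, where $v$ runs over the children of $\xi_{j-1}$. We
claim that for $\lambda\ge1$,
\begin{equation}\label{eq:trunc}
\sum_{j=1}^m\PP^*(A_m,\ V_{m,j}>\lambda)\le
Cq_m\,\EE^*[\hat R(\Lambda_1)R(\Lambda_1');\ Y_1\ge c\lambda].
\end{equation}
By Lemma~\ref{lem:mom}, on the $j$-th event we have $Y_j\ge c\lambda$ and
$S_{j-1}-b_{m,j}\in[-1,\Lambda_j]$. In particular $S_j-b_{m,j}\le\Lambda_j'$. We condition on
$(Y_j,S_j-S_{j-1})$ and write $\Lambda,\Lambda'$ for $\Lambda_j,\Lambda_j'$.

For $j\le m/2$, by (U1) and (U2), the conditional probability is at most
\[
CR(\Lambda')\,q_m\min\{p_{j-1},\hat R(\Lambda)\Lambda q_{j-1}\}.
\]
For $j>m/2$, put $r=m-j$ and $S_i'=S_{j+i}-S_j$. For all $i\le r$ we must have
$S_i'\ge-\Lambda'$ and $S'_{r-i}\ge S_r'-K-\varphi(i)$. Moreover, $S_r'$ must lie in a given
interval of length $\Lambda+1+K$. By Lemmas~\ref{lem:rw}(a) and \ref{lem:ballot}, this has
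probability at most $C\min\{\hat p_r,R(\Lambda')\Lambda'q_r\}$. Given $S'$ as well,
$S_{j-1}-b_{m,j}$ must lie in a given subinterval of $(-\infty,\Lambda]$ of length $K$. By
(U2), this contributes a factor $C\hat R(\Lambda)q_m$. Summing both cases with
Lemma~\ref{lem:rw}(e) proves \eqref{eq:trunc}.

By \eqref{eq:momspine}, \eqref{eq:cyc} and \eqref{eq:trunc}, we can fix $\lambda$ so that
$A_m'=A_m\cap\{\max_jV_{m,j}\le\lambda\}$ has probability at least $cq_m$. Let $\NN$ be the
number of admissible particles. Let $\NN'$ count those whose ancestral line also satisfies
the additional condition in $A_m'$. By the many-to-one formula,
\[
\EE[\NN']\ge\sum_{m\in J}\beta_m\PP^*(A_m')\ge c .
\]

\smallskip\noindent\emph{Second moment.}
Consider a particle at $z$ in generation $j$. Let $\chi_j(z)$ be the expected number of its
descendants, itself included, which satisfy the admissibility constraints from generation
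$j$ on. We apply the many-to-one formula with the factor $\EE[\NN\mid\FF_m]$ and decompose
$\NN$ along the spine. This gives
\begin{equation}\label{eq:second}
\EE[\NN'\NN]\le e^K\sum_{m\in J}\beta_m\sum_{j=1}^m
\EE^*\Big[\sum_{v\text{ child of }\xi_{j-1}}\chi_j(X_v);\ A_m'\Big].
\end{equation}
In what follows, sums over $n$ run over $n\in J$ with $n\ge j$. By (U1),
\[
\chi_j(z)\le C\sum_n\beta_nq_{n-j}e^{-z}R(z-b_{n,j}).
\]
By subadditivity and $1+h^+\le1+e^h$, applied with $h=b_{m,j}-b_{n,j}$,
\[
e^{-z}R(z-b_{n,j})\le C\psi(z-b_{m,j})\big(e^{-b_{m,j}}+e^{-b_{n,j}}\big).
\]
Hence $\chi_j(z)\le C\psi(z-b_{m,j})(e^{-b_{m,j}}\Gamma_j+\Gamma_j')$, where
\[
\Gamma_j=\sum_n\beta_nq_{n-j},\qquad\Gamma_j'=\sum_n\beta_nq_{n-j}e^{-b_{n,j}} .
\]
Given $S_{j-1}-b_{m,j}=y$, the expectation of
$R(S_j-b_{m,j})V_{m,j}\one_{V_{m,j}\le\lambda}$ is at most
\[
e^y\EE[V(y)^2;V(y)\le\lambda]\le\lambda^2g(y).
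\]
So (U1), (U2) and Lemma~\ref{lem:mom} give $\EE^*[V_{m,j};A_m']\le Cq_jq_{m-j}$. Inserting
these bounds in \eqref{eq:second}, we find
\[
\EE[\NN'\NN]\le C\sum_jq_j\Gamma_j\Gamma_j' .
\]

We have $\sum_jq_j\Gamma_j\le C\sum_{m\in J}\beta_mq_m\le C$. To bound $\Gamma_j'$, put
$s=(n-j)/n$ and $\nu=2+1/\alpha$, and note that $\beta_ne^{-b_{n,j}}=\beta_n^s$. Potter's
bound gives $s^\nu q_{n-j}\le Cq_n$. Also, $\beta^s\le e+Cs^\nu\beta$ for $\beta\ge1$ and
$s\in[0,1]$. This is clear if $s\log\beta\le1$ or $s\ge1/2$, and otherwise
$\beta^s\le\beta^{1/2}\le C\beta(\log\beta)^{-\nu}\le Cs^\nu\beta$. Hence
\[
\Gamma_j'\le C\sum_n(q_{n-j}+\beta_nq_n)\le C .
\]
Thus $\EE[\NN'^2]\le\EE[\NN'\NN]\le C$, and
$\PP(\NN>0)\ge\EE[\NN']^2/\EE[\NN'^2]\ge c$.\qed

\appendix

\section{Estimates for the killed random walk}\label{app:rw}

\begin{proof}[Proof of Lemma~\ref{lem:rw}]
The case $n=0$ is immediate, so let $n\ge1$. Start the walk at $0$. Let $\tau_i$ be its
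strictly descending ladder epochs, with $\tau_0=0$, and let $H_i=-S_{\tau_i}$. Then
$\PP^*(\tau_1>n)=p_n$ and $R(x)=\sum_{i\ge0}\PP^*(H_i\le x)$. If $\nu$ is a stopping time
for the ladder process, Wald's identity gives
\begin{equation}\label{eq:wald}
\EE^*[\tau_\nu\wedge n]\le\EE^*[\nu]\,\EE^*[\tau_1\wedge n]=\EE^*[\nu]\,s_n .
\end{equation}

(a) Take $\nu=\min\{i:H_i>x+\varphi(\tau_i)\}$. By \eqref{eq:wald} and Markov's inequality,
$\PP_x^*(\tau_\varphi>n)\le\PP^*(\tau_\nu>n)\le C\EE^*[\nu]p_n$. For any $\eps>0$,
\[
\EE^*[\nu]\le R(2x)+\sum_{i\ge0}\PP^*(H_i\le\eps i)
+\sum_{i\ge1}\PP^*(2\varphi(\tau_i)>\eps i).
\]
For small $\eps$, the terms of the first series decay exponentially. The terms of the second
are at most $i\,\PP^*(\tau_1>(e^{\eps i/4}-1)/i)$, and they also decay exponentially because
$p_n$ has negative index. Hence $\EE^*[\nu]\le CR(x)$.

(b) Take $\nu=\min\{i:H_i>x\}$, so that $\EE^*[\nu]=R(x)$. The first bound is
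\eqref{eq:wald}. Put $y_j=R(x)p_j$. The number of $i\le\nu$ with $\tau_i-\tau_{i-1}>n$ has
mean $y_n$. Given that it is positive, its mean is at most $1+y_n$, by the strong Markov
property at the first such $i$. Hence $\PP_x^*(\tau>n)\ge y_n/(1+y_n)$.

We now have $\PP_x^*(\tau>j)\ge y_j-y_j(1\wedge y_j)$ and
$\sum_{j<n}\PP_x^*(\tau>j)\le\sum_{j<n}y_j$. Therefore, as $y_n\to0$,
\[
\sum_{j<n}|\PP_x^*(\tau>j)-y_j|\le2\sum_{j<n}y_j(1\wedge y_j)=o(ny_n).
\]
For the last equality, split the sum at $\eps n$ and use regular variation. Averaging the
non-increasing sequence $\PP_x^*(\tau>j)$ over $(1-\eps)n\le j<n$, and then letting
$\eps\to0$, gives $\PP_x^*(\tau>n)\le(1+o(1))y_n$.

(c) By tightness, $\PP^*_{Aa_n}(\tau>n)\ge1/2$ for some constant $A$. So (a) gives
$R(Aa_n)p_n\ge c$. For small $\eps$ and large $n$, we have
$\PP^*_{\eps a_n}(\tau>n)\le\PP^*(S_n\ge-\eps a_n)\le1-c$. So (b) gives
$R(\eps a_n)p_n\le C$. We conclude by subadditivity.

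(d) Since $\varphi$ is increasing,
\[
\PP_x^*(\tau_\varphi>n)\ge
\EE_x^*\big[\PP^*_{S_\varsigma+\varphi(\varsigma)}(\tau>n);\ \varsigma<\tau_\varphi\big].
\]
Divide by $p_n$, let $n\to\infty$, and use (a), (b) and Fatou's lemma.

(e) Let $n$ be the first index with $a_n\ge y$, so that $a_n\le Cy$. By (c) for $-S$, we
have $s_n\le C/\hat p_n\le C\hat R(y)$. Moreover, $\sum_{j\ge n}q_j\le C/y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ballot}]
We use the splitting into three blocks from \cite{AS10}. Let $r=\lfloor n/3\rfloor$. The
first condition involves only the first $r$ increments, and has probability at most
$CR(x)p_r$. The third involves only the last $r$ increments. By time reversal and
Lemma~\ref{lem:rw}(a) for $-S$, it has probability at most $C\hat R(y)\hat p_r$. Given these
two blocks, \eqref{eq:llt1} applied to the middle block bounds the probability that
$S_n\in I$ by $C\min\{1,\ell/a_n\}$. Finally, $p_r\hat p_r\le C/(n+1)$.
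\end{proof}

\section{A moment lemma}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
By subadditivity and $W_1\le Y$,
\[
V(y)\le e^{-y}(R(y^+)W_1+Y)\le2\psi(y)Y .
\]
Since $\psi(y)\le Ce^{-y/2}$ for $y\ge0$, the inequality $V(y)>1$ implies $y\le2L+C$.

For $i<0$ we have $g_i\le e^{i+1}$. Let $i\ge0$ and $F=W_1R(L)+Y$. We may work on
$\{F>0\}$, since $V$ vanishes elsewhere. Put $\delta_i=|i-\log F|$. As $F\le Ce^{2L}$, we
have $i\le2L+C+\delta_i$. Hence $R(i+1)\le C(1+\delta_i)R(L)$ and
$\hat R(i)\le C(1+\delta_i)\hat R(L)$. For $y\in[i,i+1]$ this gives
$V(y)\le C(1+\delta_i)Fe^{-i}$, and so
\[
\hat R(i)e^y(V(y)^2\wedge1)\le C\hat R(L)(1+\delta_i)^3\min\{e^i,F^2e^{-i}\}
=CF\hat R(L)(1+\delta_i)^3e^{-\delta_i}.
\]
The sum over $i$ of the right-hand side is at most $CF\hat R(L)$, which is integrable by
\eqref{eq:mom}.
\end{proof}

\end{document}
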